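\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\NW}{\ensuremath{\mathsf{NW}}}
\newcommand{\BT}{\ensuremath{\mathsf{BT}}}
\newcommand{\JS}{\ensuremath{\mathsf{JS}}}
\newcommand{\LN}{\ensuremath{\mathsf{LN}}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\Drop}{\ensuremath{\mathsf{Drop}}}
\newcommand{\New}{\ensuremath{\mathsf{New}}}
\newcommand{\Reset}{\ensuremath{\mathsf{Reset}}}
\newcommand{\dia}{\Diamond}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Local Proof Systems of Optimal Size\\ for the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dekker, Kloibhofer, Marti and Venema asked whether the modal $\mu$-calculus has
a cyclic proof system whose sequents contain annotated formulas only and whose
soundness condition is local to the paths from companions to leaves. We give
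such a system. A valid sequent with a closure of size $n$ has a proof of height
$n^{O(n)}$, whatever its alternation depth, and we prove a matching lower bound.
It also has a proof that uses no order on names and whose sequents can be
described with $O(n\log n)$ bits. Among annotation methods that inspect only
the traces, this number of bits is optimal, and none attains both optima at once.

\keywords{modal mu-calculus \and cyclic proofs \and local soundness condition
\and determinization \and lower bounds}
\end{abstract}

\section{Introduction}

\paragraph{The modal $\mu$-calculus}
Adding least and greatest fixpoints to modal logic yields the modal
$\mu$-calculus \cite{Koz83}. Much of its proof theory starts from the cut-free
system \NW{} of Niwi\'nski \& Walukiewicz \cite{NW96}. Proofs in \NW{} may be
infinite, and along each infinite branch one must find a trail of formulas that
is dominated by a greatest fixpoint. Such proofs can be folded into finite trees
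with back edges, but the condition still refers to all infinite paths.

\paragraph{Derivation systems}
Annotations simplify this condition. In the system \JS{} of Jungteerapanich
\cite{Jun10} and Stirling \cite{Sti14} it becomes \emph{local}: each path from a
companion to its leaf is checked on its own. In exchange, every sequent has a
\emph{control}, which orders the names occurring in it. The system \BT{} of
Dekker, Kloibhofer, Marti \& Venema \cite{DKMV23} has no control, but its
condition ranges over all strongly connected subgraphs of a proof. For both
systems the known bound on the height of proofs is $n^{O(mn)}$, where $n$ is the
size of the closure and $m$ bounds the priorities of the fixpoints. The authors
of \cite{DKMV23} ask for a system with the advantages of both, or for a proof
that there is none.

\paragraph{Automata \& derivation systems}
The annotations of \JS{} and \BT{} are states of deterministic automata, so they
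record only the past of a branch. Ours are chosen when the whole proof is
known. We first find a small proof with a Rabin automaton, and then annotate
each sequent with those names on which the cycles through it rely.

\paragraph{Our contribution}
\begin{enumerate}
\item We define a cut-free cyclic system \LN{} with no control and a local
soundness condition. It is sound and complete, with proofs of height $n^{O(n)}$
(Theorem~\ref{thm.main}). Names in these proofs have numerical ranks.
\item Ranks are not needed for completeness. Without them the condition says
that \emph{all names of the companion survive along the path, and one of them is
reset}. An explicit set of $n^{O(n)}$ annotated sequents then suffices
(also Theorem~\ref{thm.main}).
\item The height bound is optimal up to the constant in the exponent, already
for formulas with five fixpoints. This holds for every calculus that annotates
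cyclic \NW{} proofs (Theorem~\ref{thm.height}).
\item One would like to have the bounds of 1 and 2 in the same proof. We
formalize annotation methods that see only the traces of a derivation. For
these the bound in 2 is optimal, and the two bounds cannot be combined
(Theorem~\ref{thm.schemes}).
\end{enumerate}

\paragraph{Related work}
Names and resets come from \cite{Saf88,Jun10,Sti14}. Leigh \& Wehr \cite{LW23}
develop them for abstract trace conditions, and \cite{Klo26} is a recent account
of annotated cyclic systems. The system $\mathsf{Clo}$ of Afshari \& Leigh
\cite{AL17} has no control, but is incomplete \cite{Klo23}. Our ranks resemble
the numbered names of Piterman \cite{Pit07}, which can store a control inside
the annotations; this alone gives neither 1 nor 2.

That parity automata can be determinized with $n^{O(n)}$ states is due to Cai \&
Zhang \cite{CZ12}. Our automaton is a variant of the nested history trees of
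Schewe \& Varghese \cite{SV14}, and we claim no novelty for it. The
decomposition in our completeness proof follows the Rabin measures of Klarlund
\& Kozen \cite{KK91}. The unfolding that removes the ranks adapts an idea of
Sprenger \& Dam \cite{SD03}; see also Grotenhuis \& Otten \cite{GO26}. Our bound
on height is in the spirit of factorial memory bounds for games \cite{DJW97}.

\paragraph{Overview of paper}
Section~\ref{sec.prelim} fixes notation and Section~\ref{sec.det} presents the
automaton. Section~\ref{sec.LN} introduces \LN{} and proves the main theorem,
and Section~\ref{sec.lower} contains the lower bounds. Proofs not given in
place are in the appendix.

\section{Preliminaries}\label{sec.prelim}

\paragraph{Modal $\mu$-calculus}
Formulas are built from $p,\bar p,\bot,\top$ with $\lor,\land,\dia,\Box$ and
$\eta z.\phi$, where $\eta\in\{\mu,\nu\}$ and $\bar z$ does not occur in $\phi$.
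A \emph{sequent} is a finite nonempty set of formulas. It is \emph{valid} if its
disjunction is. The closure $\Clos(\Phi)$ is the least superset of $\Phi$ closed
under taking direct boolean and modal subformulas and under unfolding
$\eta z.\phi$ to $\phi[\eta z.\phi/z]$.

Fix a sequent $\Phi$ and let $n=|\Clos(\Phi)|$. As in \cite{DKMV23}, give each
fixpoint formula $\xi\in\Clos(\Phi)$ a priority $\Omega(\xi)$, even exactly for
$\nu$-formulas, with $\Omega(\xi)<\Omega(\xi')$ whenever $\xi$ is a proper
subformula of $\xi'$ with the same closure. We may assume that all priorities
are at most $m$, for an even $m\le 2n$.

\paragraph{The \NW{} proof system}
The axioms are $p,\bar p,\Gamma$ and $\top,\Gamma$. The other rules are
\[
\frac{\phi,\psi,\Gamma}{\phi\lor\psi,\Gamma}\qquad
\frac{\phi,\Gamma\quad\psi,\Gamma}{\phi\land\psi,\Gamma}\qquad
\frac{\phi,\Gamma}{\Box\phi,\dia\Gamma,\Delta}\qquad
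\frac{\phi[\eta z.\phi/z],\Gamma}{\eta z.\phi,\Gamma}.
\]
The edge from a conclusion to a premise carries \emph{links} $(\chi,j,\chi')$
from formulas of the former to formulas of the latter. The principal formula is
linked to its displayed components. For $\chi\in\Gamma$, the modal rule links
$\dia\chi$ to $\chi$ and the other rules link $\chi$ to itself. The
\emph{priority} $j$ is $\Omega(\xi)$ for the link from a principal fixpoint
formula $\xi$ to its unfolding, and $m+1$ otherwise.

A \emph{trail} along a path is a sequence of consecutive links. Every formula
of a premise has an incoming link, so trails can be extended back to the root.
An infinite trail is a \emph{$\nu$-trail} if the least priority occurring on it
infinitely often is even. An \emph{\NW{} proof} is a possibly infinite
derivation with axioms at its leaves and a $\nu$-trail on each infinite branch.

\begin{theorem}[\cite{NW96,Stu08,FL13}; see {\cite[Theorem 1]{DKMV23}}]\label{thm.NW}
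A sequent is valid iff it has an \NW{} proof.
\end{theorem}

\paragraph{Cyclic proofs}
Trees grow upwards. A \emph{cyclic derivation} is a finite derivation whose
leaves are axioms or \emph{buds}. A bud $l$ has a back edge to its
\emph{companion} $c(l)$, a proper ancestor with the same sequent, and $p(l)$ is
the tree path from $c(l)$ to $l$. Trails pass back edges unchanged. The
\emph{height} is the length of a longest branch, ignoring back edges.

A \emph{cyclic \NW{} proof} is a cyclic derivation with a $\nu$-trail on every
infinite path. To make our lower bound robust, we let such proofs keep the
principal formula in $\Gamma$ and use weakening, from $\Gamma$ to
$\Gamma,\Delta$, with identity links of priority $m+1$.

\paragraph{Games}
A \emph{Rabin condition} on a finite game graph is a family of pairs of edge
sets. A play satisfies it if, for some pair, it meets the first set infinitely
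often and the second finitely often. If the player who aims at a Rabin
condition has a winning strategy, then he has a positional one
\cite{Kla94,Zie98}.

\section{Determinization of automata with stacks}\label{sec.det}

We describe a deterministic automaton that reads sets of links and looks for a
$\nu$-trail. It uses only the fact that each formula of a premise has an
incoming link.

A \emph{symbol} is a pair $(k,i)$ of a priority $k\in\{0,2,\dots,m\}$ and an
index $i\in\mathbb N\cup\{\infty\}$. Symbols are ordered lexicographically. A
\emph{stack} is a word of symbols that begins with $(0,0)$, ends with priority
$m$, and in which the priority grows by $0$ or $2$ at each step. Stacks are
compared lexicographically after appending an end marker $(m+2,0)$.

An \emph{address} of a family of stacks is a nonempty prefix $x$ of one of them,
and $k(x)$ is the priority of its last symbol. We write $\sqsubseteq$ for the
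prefix relation. A stack is \emph{marked at $x$} if it begins with $x$ followed
by another symbol of priority $k(x)$. An address $x$ is \emph{covered} if all
stacks of the family that begin with $x$ are marked at $x$.

A \emph{macrostate} $S$ assigns a stack with finite indices to each formula of
a sequent, so that no address is covered and $x(k,i)$ is an address whenever
$x(k,i+1)$ is. Initially all formulas of $\Phi$ have the stack
$(0,0)(2,0)\cdots(m,0)$. Let $f_j$ be the increasing list of the symbols
$(k,\infty)$ with $j\le k\le m$. On reading a set of links, $S$ changes to $S'$
as follows.
\begin{enumerate}
\item \underline{Move:} Each link $(\phi,j,\psi)$ proposes a stack for $\psi$:
delete the symbols of priority greater than $j$ from $S(\phi)$, and append $f_j$.
\item \underline{Resolve:} Each formula takes the least stack proposed for it.
\item \underline{Compress:} An address is \emph{green} if it is covered and none
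of its proper prefixes is. Replace each stack with a green prefix $x$ by
$xf_{k(x)+2}$.
\item \underline{Renumber:} For each $x$ and $k$, replace the indices $i$ such
that $x(k,i)$ is an address by $0,1,2,\dots$, keeping their order.
\end{enumerate}
Step 3 leaves no covered address, so $S'$ is a macrostate. An address of $S$ is
\emph{stable} in this transition if it is still an address after step 3 and
step 4 does not change it. Prefixes of stable addresses are stable. A run is
\emph{accepting} if some address is stable in almost all of its transitions and
green in infinitely many.

\begin{lemma}\label{lem.step}
Let $x$ be stable in a transition from $S$ to $S'$, and let
$x\sqsubseteq S'(\psi)$. There is a link $(\phi,j,\psi)$ with
$x\sqsubseteq S(\phi)$ and $j\ge k(x)$ such that, if $x$ is green or $S'(\psi)$
is marked at $x$, then $j=k(x)$ or $S(\phi)$ is marked at $x$. If $x$ is green,
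no stack of $S'$ is marked at $x$.
\end{lemma}

\begin{theorem}\label{thm.det}
A sequence of sets of links carries a $\nu$-trail iff the run on it is
accepting. A macrostate has at most $n(m/2+1)$ addresses. There are $n^{O(n)}$
macrostates, and each has $n^{O(n)}$ prefix-closed sets of addresses.
\end{theorem}

\section{\LN{} proofs}\label{sec.LN}

\subsection{Proof system}

A \emph{name} $x$ has a priority $k(x)\in\{0,2,\dots,m\}$ and a \emph{rank}
$r(x)\in\mathbb N$. There are infinitely many names of each priority and rank.
An \emph{annotation} is a finite set of names, some of which are \emph{primed}.
An \emph{annotated sequent} is a sequent with one annotation for each formula.
Intuitively, a name bounds the approximant at which a formula fails, and a prime
says that the bound is strict.

For an annotation $a$, let $a{\upharpoonright}j$ result from deleting the names
of priority greater than $j$ and priming those of priority $j$. The
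\emph{logical rules} of \LN{} are those of \NW. The annotation of a formula
$\psi$ in a premise is the union of the sets $a{\upharpoonright}j$, over all
links $(\phi,j,\psi)$ with $\phi^a$ in the conclusion. A name is primed in this
union if it is primed in one of the sets. So annotations are simply passed on,
except in the rule
\[
\frac{\phi[\eta z.\phi/z]^{\,a\upharpoonright\Omega(\eta z.\phi)},\Gamma}
     {(\eta z.\phi)^a,\Gamma}.
\]
Three \emph{structural rules} change only annotations, and carry identity links
of priority $m+1$. Read from conclusion to premise, they are as follows.
\begin{description}
\item[\Drop:] Delete some occurrences of names and some primes.
\item[\New:] Add occurrences, primed or not, of names absent from the conclusion.
\item[\Reset:] Choose some names that occur in the conclusion and are primed
wherever they occur, and remove their primes. These names are said to be
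\emph{reset}.
\end{description}

\begin{definition}\label{def.success}
The path $p(l)$ is \emph{successful} if some name $x$, its \emph{witness}, is
reset on it, and the following names occur in every sequent on it:
\begin{enumerate}
\item all names of rank less than $r(x)$ that occur somewhere on $p(l)$;
\item $x$, and all other names of rank $r(x)$ that occur at $c(l)$.
\end{enumerate}
An \emph{\LN{} proof} of $\Phi$ is a cyclic derivation of $\Phi$, with empty
annotations at the root, in which $p(l)$ is successful for every bud $l$. It is
\emph{unranked} if all its names have rank $0$.
\end{definition}

One pass over a path collects the three sets needed to check it: the names that
occur somewhere, those that occur everywhere, and those that are reset. In an
unranked proof, success means that all names of the companion occur throughout
the path and one of them is reset.

\subsection{Soundness and Completeness}

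Regard each address $x$ as a name of priority $k(x)$ and rank $0$. For a
macrostate $S$ and a prefix-closed set $P$ of its addresses, let $S[P]$ be the
following annotated sequent. A formula $\phi$ carries those $x\in P$ with
$x\sqsubseteq S(\phi)$, and $x$ is primed there iff $S(\phi)$ is marked at $x$.

Let $\mathcal Q_\Phi$ consist of the sequents $S[P]$, their premises under
logical rules, and the sequents obtained from $S[P]$ by priming all occurrences
of the names in a $\sqsubseteq$-antichain. An antichain is determined by its
prefix closure, and a sequent has $2^{O(n)}$ possible premises. So
$|\mathcal Q_\Phi|\le n^{O(n)}$ by Theorem~\ref{thm.det}.

\begin{theorem}[Soundness and Completeness]\label{thm.main}
The following are equivalent.
\begin{enumerate}
\item $\Phi$ is valid.
\item $\Phi$ has an \LN{} proof.
\item $\Phi$ has an \LN{} proof of height $n^{O(n)}$, with $n^{O(n)}$ distinct
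annotated sequents.
\item $\Phi$ has an unranked \LN{} proof with all sequents in $\mathcal Q_\Phi$.
\end{enumerate}
\end{theorem}

We prove soundness first.

\begin{lemma}\label{lem.persist}
On every infinite path of an \LN{} proof, some name occurs in almost all
sequents and is reset infinitely often.
\end{lemma}
\begin{proof}
Let $U$ be the set of nodes visited infinitely often, and $u_0$ a node of least
depth in $U$. A subtree can be entered only by the tree edge into its root, and
left only by a back edge to a proper ancestor of its root. This has three
consequences. The node $u_0$ lies below all other nodes of $U$. For each bud
$l\in U$, all edges of $p(l)$ are traversed infinitely often. Finally,
\begin{equation}\label{eq.cover}
\text{each }u\in U\setminus\{u_0\}\text{ lies on some }p(l')
\text{ with }l'\in U\text{ and }c(l')\text{ strictly below }u.
\end{equation}

Fix a witness for every bud. Among the buds in $U$ whose witness has least rank,
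choose $l$ with $c(l)$ of least depth, and let $x$ be its witness. Then $x$ is
reset infinitely often. We show that it occurs at every node of $U$.

Suppose that $x$ occurs at some $u\in U\setminus\{u_0\}$ no deeper than $c(l)$,
and take $l'$ from \eqref{eq.cover}. By the choice of $l$, the witness of $l'$
has rank greater than $r(x)$. So $x$ occurs at $c(l')$, by clause 1 of
Definition~\ref{def.success}. Starting from $u=c(l)$ and repeating this step, we
find that $x$ occurs at $u_0$.

Now use induction on depth. For $u\in U\setminus\{u_0\}$ take $l'$ from
\eqref{eq.cover}. The name $x$ occurs at $c(l')$, and the witness of $l'$ has
rank at least $r(x)$. By clause 1 or 2, $x$ occurs throughout $p(l')$, hence at
$u$. \qed
\end{proof}

\begin{lemma}\label{lem.sound}
Erasing the annotations of an \LN{} proof yields a cyclic \NW{} proof, and its
root sequent is valid.
\end{lemma}
\begin{proof}
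Take a tail of an infinite path on which a name $x$ always occurs and is reset
infinitely often. There \New{} never adds $x$. So each formula carrying $x$ in a
premise has an incoming link, of priority at least $k(x)$, from a formula
carrying $x$. If $x$ is primed at the target, we can choose the link so that it
has priority $k(x)$ or $x$ is primed at its source.

By K\"onig's Lemma the chosen links contain an infinite trail. On this trail $x$
is unprimed just after each reset and primed just before the next, so priority
$k(x)$ occurs in between. Hence it is a $\nu$-trail.

After erasing annotations, the structural rules merely repeat a sequent.
Unravelling the back edges and omitting these repetitions gives an \NW{} proof,
and Theorem~\ref{thm.NW} applies. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm.main}]
Each of 3 and 4 implies 2, and 2 implies 1 by Lemma~\ref{lem.sound}. Assume that
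$\Phi$ is valid.

\emph{A small graph.} Consider the following game on macrostates. Prover picks
an instance of an \NW{} rule whose conclusion is the current sequent, Refuter
picks a premise, and the automaton reads the links. Prover wins at axioms and on
accepting runs. By Theorems~\ref{thm.NW} and~\ref{thm.det} he has a winning
strategy. Acceptance is a Rabin condition, so he has a positional one. Let $G$
be the graph of the macrostates reachable under it, with one edge for each
premise. It has $n^{O(n)}$ vertices, and all its infinite paths are accepting.

\emph{Components.} We define nested sets of edges of $G$, called components.
Those of \emph{depth} $1$ are the nonempty edge sets of the maximal strongly
connected subgraphs of $G$. For a component $C$, let $P(C)$ be the prefix-closed
set of addresses that are stable on all edges of $C$. Say that $C$ \emph{owns}
an edge $e\in C$ if some address in $P(C)$ is green on $e$. Some infinite path
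takes exactly the edges of $C$ infinitely often, so $C$ owns at least one edge.
Remove the owned edges from $C$. The nonempty edge sets of the maximal strongly
connected subgraphs of the rest are components of the next depth. By
construction,
\begin{itemize}
\item[$(*)$] every nonempty strongly connected set of edges is contained in a
least component, and contains an edge owned by that component.
\end{itemize}
The components containing a vertex or edge $z$ form a chain
$C_1\supset\dots\supset C_d$, and $P(C_1)\subset\dots\subset P(C_d)$. Put
$P_z=P(C_d)$, or $P_z=\varnothing$ if $d=0$. The chain of an edge is an initial
segment of the chains of both its endpoints.

\emph{Translating an edge.} An edge $e$ from $S$ to $S'$ gives four rule
applications, written here from conclusion to premise:
\begin{equation}\label{eq.edge}
S[P_S]\xrightarrow{\ \text{logical}\ }\Gamma_1
\xrightarrow{\ \Drop\ }\Gamma_2
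\xrightarrow{\ \Reset\ }S'[P_e]
\xrightarrow{\ \New\ }S'[P_{S'}].
\end{equation}
Here $\Gamma_2$ is $S'[P_e]$ with all occurrences of the green addresses of
$P_e$ primed, and \Reset{} resets these addresses. All addresses in $P_e$ are
stable on $e$. By Lemma~\ref{lem.step}, every occurrence of a name and every
prime in $\Gamma_2$ is therefore present in $\Gamma_1$, which justifies \Drop.
The last sentence of that lemma shows that \Reset{} yields $S'[P_e]$. All names
in $P_e$ occur in all five sequents.

Start from $\Phi$ with one application of \New, and unravel $G$ using
\eqref{eq.edge}. This gives a derivation with all sequents in
$\mathcal Q_\Phi$. It remains to place the buds.

\emph{Proof of 4.} End a branch at $S'[P_e]$ as soon as it takes an edge $e$
that is owned by a component $C$, has been taken before, and since then the
branch has stayed in $C$. The companion is the earlier copy of $S'[P_e]$. By
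$(*)$ this happens on every infinite branch, so by K\"onig's Lemma the tree is
finite. The names of the companion are those in $P_e=P(C)$. They occur
throughout the path, since $P(C)\subseteq P_{e'}$ for all $e'\in C$. The last
edge resets one of them.

\emph{Proof of 3.} At a vertex or edge with chain $C_1\supset\dots\supset C_d$,
replace each address $x\in P(C_d)$ by a name $(x,i)$ of priority $k(x)$ and rank
$i$, where $i$ is least with $x\in P(C_i)$. An address in $P_e$ gets the same
name at $e$ and at both endpoints, so \eqref{eq.edge} remains correct. End each
branch at the first repetition of a vertex $S$, using the two copies of $S[P_S]$
as companion and bud. The height and the number of distinct sequents are then
linear in the number of vertices of $G$.

The path of a bud follows a cycle of $G$. Let $C$, of depth $r$, be the least
component containing this cycle. The chains of all its vertices and edges agree
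up to $C$. So the names of rank at most $r$ on the path are exactly those of the
addresses in $P(C)$, and they occur throughout. By $(*)$ one of them is reset,
and the path is successful. \qed
\end{proof}

\section{Lower bounds}\label{sec.lower}

\subsection{Height of proofs}

Let $n\ge2$, and place $n+1$ tokens on the \emph{positions} $0,\dots,n$. Let
$\alpha$ be the cycle $n-1\mapsto\dots\mapsto0\mapsto n-1$, which fixes $n$, and
let $\beta$ be the cycle $n\mapsto\dots\mapsto0\mapsto n$. Then
$\beta^{-1}\alpha$ swaps two neighbours in the cycle $\beta$, so $\alpha$ and
$\beta$ generate all permutations.

There are two \emph{free moves} $\alpha,\beta$ and two \emph{tests}
$\alpha^*,\beta^*$, which permute the positions as $\alpha$ and $\beta$ do. The
tokens on $0$ and $n$ \emph{take part} in a test. The one that lands on $n-1$
\emph{wins}, and the other \emph{loses}.

Think of Refuter as either making a free move or demanding a test, which Prover
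then chooses. If there are infinitely many tests, Prover needs a token that wins
infinitely often and loses finitely often. To express this, take a variable
$p_a$ for each move $a$, and write $\langle a\rangle\phi$ for
$\dia(p_a\land\phi)$ and $[a]\phi$ for $\Box(\bar p_a\lor\phi)$. Put
\begin{align*}
\varrho(x,h)&=\mu r.\bigl(\langle\alpha\rangle r\lor
 \langle\beta\rangle\dia^{n-1}h\lor\langle\beta^*\rangle\dia^{n-1}x\bigr),\\
X&=\nu x.\mu h.\bigl(\langle\alpha\rangle\dia^{n-1}h\lor
 \langle\alpha^*\rangle\dia^{n-1}x\lor\langle\beta\rangle\varrho(x,h)\bigr).
\end{align*}
Let $H$ be the unfolding of $X$, let $R=\varrho(X,H)$, and put
\begin{align*}
\gamma(u,v)&=[\alpha]v\land\bigl([\beta]v\land
 ([\alpha^*](R\lor u)\lor[\beta^*](R\lor u))\bigr),\\
U&=\mu u.\nu v.(\gamma(u,v)\land\gamma(u,v)).
\end{align*}
Let $V$ be the unfolding of $U$. The sequent
$\Phi_n=\{U,R,H,\dia H,\dots,\dia^{n-1}H\}$ has a closure of size $2n+O(1)$,
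with five fixpoint formulas.

\begin{theorem}\label{thm.height}
$\Phi_n$ is valid. Every cyclic \NW{} proof of it has height at least $(n+1)!$
and at least $2^{(n+1)!-1}$ nodes.
\end{theorem}

The bound applies to every calculus whose proofs become cyclic \NW{} proofs when
annotations are erased, such as \BT{} and \LN. So in the worst case over
closures of size $n$, the least height of an \LN{} proof is $n^{\Theta(n)}$, and
the least number of nodes is $2^{n^{\Theta(n)}}$.

\subsection{Size of annotations}

A lower bound on annotations must limit what the soundness condition can see.
Otherwise it could simply test the companion for validity. We let it see the
links and one label per node.

A \emph{letter} of width $w$ is a set of links between $w$ fixed positions, with
an incoming link for each position. A \emph{link graph} is a finite rooted
directed graph, possibly with parallel edges, whose edges carry letters. It is
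\emph{correct} if every infinite path carries a $\nu$-trail. An \emph{unfolding}
of it is a finite tree with back edges that arises by unravelling it and
ending the branches in buds. Each bud lies over the same vertex as its
companion, and back edges carry no letter.

\begin{definition}
A \emph{local scheme}, for a given width and range of priorities, consists of a
finite set of \emph{labels} and a set of \emph{admitted} sequences
$q_0y_1q_1\cdots y_sq_s$ of labels and letters with $q_s=q_0$. It \emph{accepts}
a finite tree with back edges if the nodes can be labelled so that each $p(l)$
spells an admitted sequence. It is \emph{sound} if all trees it accepts are
correct, and \emph{complete} if it accepts an unfolding of every correct link
graph.
\end{definition}

The set of admitted sequences is arbitrary; it need not even be decidable.

\begin{theorem}\label{thm.schemes}
\begin{enumerate}
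\item For width $w$ and priorities $O(w)$ there is a sound and complete scheme
with $w^{O(w)}$ labels. There is also a sound scheme that accepts an unfolding
of height $N\cdot w^{O(w)}$ of each correct link graph with $N$ vertices.
\item Every sound and complete scheme for width $w+1$ and priorities below $4w$
has at least $w^w/2$ labels.
\item For every $c\in\mathbb N$ there is a $c'$ such that the following holds
for all $w,N\ge c'$. If a sound scheme for width $w+1$ and priorities up to $w$
has at most $w^{cw}$ labels, then some correct link graph with $N$ vertices has
no accepted unfolding of height at most $N^c$.
\end{enumerate}
\end{theorem}

The schemes in item 1 are the two constructions of Theorem~\ref{thm.main}.
Taking $N=w^w$ in item 3 shows that no scheme has both $w^{O(w)}$ labels and
unfoldings of height $N^{O(1)}w^{O(w)}$.

\section{Conclusions and Future Work}

A local soundness condition for the modal $\mu$-calculus needs neither a control
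nor any order on names. With ranks it is compatible with proofs of optimal
height, and without them it is compatible with annotations of optimal size. The
constructions depend only on links, so they apply to other cyclic systems whose
trace condition is a parity condition.

Theorem~\ref{thm.schemes} concerns abstract link graphs. We have not exhibited
formulas whose unranked \LN{} proofs must have height $n^{\omega(n)}$, nor
determined the exact trade-off between labels and height.

\appendix
\section{Appendix}

\subsection{Determinization of automata with stacks}

\begin{proof}[of Lemma~\ref{lem.step}]
The address $x$ survives step 3 and has finite indices, so no proper prefix of it
is green. Step 4 is injective on addresses and fixes $x$. Hence steps 3 and 4 do
not change which formulas have a stack beginning with $x$. They remove all marks
at $x$ if $x$ is green, and otherwise leave them alone.

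Let $(\phi,j,\psi)$ propose the stack chosen for $\psi$ in step 2. As $x$ has
finite indices, it lies in the part inherited from $S(\phi)$. Thus
$x\sqsubseteq S(\phi)$ and $k(x)\le j$. If $x$ is green or $S'(\psi)$ is marked
at $x$, then the proposal is marked at $x$. The symbol after $x$ is either
inherited, so that $S(\phi)$ is marked at $x$, or it is $(k(x),\infty)$, so that
$j=k(x)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm.det}]
\emph{Counting.} Call $(k(x)+2,0)$ the \emph{default} symbol after $x$. Let $x$
be an address of a macrostate. Since $x$ is not covered, it is itself one of the
stacks if $k(x)=m$, and otherwise it extends to an address by the default
symbol. So $\hat x=x(k(x)+2,0)\cdots(m,0)$ is one of the stacks. As $\hat x$ and
$k(x)$ determine $x$, there are at most $n(m/2+1)$ addresses.

Any stack other than $(0,0)(2,0)\cdots(m,0)$ has the form $\widehat{xs}$, where
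$s$ is its last non-default symbol. It is determined by $s$, by $k(x)$, and by a
formula whose stack is $\hat x$. The latter stack has fewer non-default symbols,
so these data for all formulas determine the macrostate. The index of $s$ is
below $n$, and its priority is $k(x)$ or $k(x)+2$. This gives at most
$(2+2n^2(m/2+1))^n=n^{O(n)}$ macrostates. A prefix-closed set of addresses is
determined by the length of its longest member along each stack, which leaves
$n^{O(n)}$ choices.

\emph{Correctness.} Let $S_0,S_1,\dots$ be the run. Suppose that $x$ is
eventually stable and infinitely often green. By K\"onig's Lemma, the links
provided by Lemma~\ref{lem.step} contain an infinite trail with priorities at
least $k(x)$. After a green transition its stack is not marked at $x$. By the
same lemma it takes a link of priority $k(x)$ no later than the next green
transition. So it is a $\nu$-trail.

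Conversely, let $(\phi_t,j_t,\phi_{t+1})_{t\in\mathbb N}$ be a $\nu$-trail, and
$k$ the least priority that recurs on it. Let $x$ be the longest address with
$k(x)\le k$ that, for almost all $t$, is a prefix of $S_t(\phi_t)$ and stable in
transition $t$. It exists because $(0,0)$ qualifies and lengths are bounded.
Suppose that $x$ is green only finitely often.

For large $t$, let $s_t$ be the symbol or end marker after $x$ in $S_t(\phi_t)$.
The stack proposed by the trail and the stack chosen for $\phi_{t+1}$ in step 2
both begin with $x$. Let them continue with $s'_t$ and $s''_t$, respectively.
Step 3 does not affect $s''_t$, and step 4 does not increase it. Hence
$s_{t+1}\le s''_t\le s'_t$.

If $j_t=k$, then $s'_t$ has priority at most $k$. If $s_t$ has priority at most
$k$, then $s'_t=s_t$, because $j_t\ge k$. So eventually $s_t$ has priority at
most $k$ and does not increase. Thus $s_t=s''_t=s$ for a fixed symbol $s$ and
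almost all $t$. Then $xs$ is eventually stable, contrary to the choice of $x$.
\qed
\end{proof}

\subsection{Height of proofs}

We give positions to the diamond formulas of $\Clos(\Phi_n)$. For $0<i<n$, the
formulas $\dia^iH$ and $\dia^iX$ have position $i$. The three disjuncts of the
unfolding of $H$ have position $0$, and those of the unfolding of $R$ have
position $n$. The \emph{move} of a modal rule is the $a$ in its principal
formula $[a]\phi$.

Consider a trail in $\Clos(X)$ which, after a modal rule with move $a$, enters
no formula $p_b\land\phi$ with $b\ne a$. Inspection of the formulas shows that it
follows a token: the move $a$ takes it from position $i$ to position $a(i)$.
The formulas provide such a continuation for every token except the loser of a
test. The trail reaches $\dia^{n-1}X$ exactly when its token wins. So an
infinite such trail is a $\nu$-trail iff its token wins infinitely often.

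An infinite trail that stays outside $\Clos(X)$ unfolds $V$ between any two
modal rules, and unfolds $U$ after each test and at no other time except the
start. So it is a $\nu$-trail iff there are finitely many tests.

\begin{proof}[of Theorem~\ref{thm.height}]
\emph{Validity.} Fix a linear order on the tokens. Apply non-modal rules as long
as possible, discarding principal formulas and stopping at axioms. This
terminates, since every cycle in the closure passes through a modality. The
resulting sequent contains $[\alpha]V$, or $[\beta]V$, or both test boxes. Apply
the modal rule, keeping all diamonds. In the third case choose the test that the
smaller token wins. Then repeat.

After a move $a$, the literal $\bar p_a$ appears before the next modal rule. So
an infinite branch continues from $p_a\land\phi$ to $\phi$, and not to $p_a$.
Hence each token is followed by a trail until it loses, and then the formula $R$
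in the test box starts a new trail for it. If there are finitely many tests, the
trail from $U$ through the principal boxes is a $\nu$-trail. Otherwise the least
token that takes part in infinitely many tests eventually wins all of its tests,
and yields a $\nu$-trail. So we have built an \NW{} proof.

Now fix a cyclic \NW{} proof of $\Phi_n$. Each of its infinite paths has a
$\nu$-trail, and therefore contains infinitely many modal rules.

\emph{Rounds.} Call a move $a$ \emph{active} in a sequent that contains
$\bar p_a$ or some $\bar p_a\lor\phi$. Only the move of the most recent modal
rule can be active. A path is \emph{permitted} if, whenever $p_a\land\phi$ is
principal, it goes to the premise with $\phi$ if $a$ is active, and to the one
with $p_a$ otherwise. On a permitted path from the root, $p_a$ occurs only when
$a$ is inactive. Such a path never meets an axiom, and can always be continued.

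An \emph{entry} is the root, or a premise of a modal rule that can be reached by
a permitted path. A \emph{round} is a permitted path from an entry that ends
with the first modal rule it meets. An entry contains no boxes, so a round must
decompose $\gamma\land\gamma$ and $\gamma$, where $\gamma=\gamma(U,V)$. By
choosing conjuncts in $\gamma$, we obtain from each entry a round with move
$\alpha$, one with move $\beta$, and one with a test. This works whichever
premises we choose for $\gamma\land\gamma$.

A \emph{placement} is a bijection $f$ from tokens to positions. Let $G$ be the
finite graph on the pairs $(v,f)$ of an entry and a placement, with an $a$-edge
from $(v,f)$ to $(v',a\circ f)$ if some round with move $a$ leads from $v$ to
$v'$. Repeating a closed walk of $G$ gives a permitted path with a $\nu$-trail.
If the walk contains a test, this trail eventually lies in $\Clos(X)$ and
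follows a token. So \emph{on every closed walk with a test, some token wins at
least once and never loses}.

\emph{The entry determines the placement.} We choose tokens $t_1,\dots,t_n$ and
sets of vertices $C_1\supseteq\dots\supseteq C_n$. Let $G_i$ be $G$ without the
test edges in which one of $t_1,\dots,t_{i-1}$ takes part. Let $C_i$ be a
strongly connected component of $G_i$ that no edge of $G_i$ leaves, inside
$C_{i-1}$ if $i>1$. It is closed under free moves, so all placements occur in
it. At least two tokens remain unchosen, so it contains a test edge of $G_i$. A
closed walk through all its edges yields a new token $t_i$ that loses on none of
them. Let $t_{n+1}$ be the last token, and put $C=C_n$. A test between $t_i$ and
$t_j$ that starts in $C$, with $i<j$, is an edge of $G_i$ in $C_i$. So $t_i$
wins it.

Suppose that $(v,f),(v,f')\in C$ with $f\ne f'$. There are two positions whose
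tokens are ordered differently under $f$ and $f'$, in the order
$t_1,\dots,t_{n+1}$. From $v$, follow free rounds that bring these positions to
$0$ and $n$, and then a round with a test. Under one of the two placements the
later token wins, which is impossible. Hence each entry has at most one
placement in $C$.

Let $Z$ be the set of nodes that occur, other than in the last place, on a free
round from some $(v,f)\in C$. Give such a node the placement $f$. This is well
defined. Indeed, if a node lies on free rounds from $(v,f)$ and $(v',f')$, follow
the first round up to that node and the second from there. If the second has
move $a$ and ends in $v''$, then $(v'',a\circ f)$ and $(v'',a\circ f')$ both lie
in $C$, so $f=f'$.

\emph{A long branch.} Some word of $(n+1)!$ free moves visits every placement
once and returns to the first. We recall the argument \cite{Jac93}. Write a
placement as the list of the tokens on $0,\dots,n-1$, and regard it as an edge
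from its prefix of length $n-1$ to its suffix of that length. Two edges are
consecutive iff a free move leads from one to the other. The resulting graph is
strongly connected and all its in- and out-degrees are $2$, so it has an Euler
tour. Both free moves occur in the corresponding word. After a rotation the word
begins with whichever we like, and it works from every initial placement.

Take a node $u_0\in Z$ of least depth, and complete a free round on which it
lies. Continue with free rounds so that the moves spell such a word. Suppose
that this walk takes a back edge, the first being from $l$ to $c(l)$. Then
$c(l)\in Z$ has the same placement as $l$. It is not below $u_0$, so the walk has
already passed it. The path $p(l)$ contains a modal rule. So a placement has
recurred after at least one and fewer than $(n+1)!$ moves, a contradiction.

The walk is therefore a tree path with $(n+1)!$ modal rules. In each round after
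the first we may choose either premise of $\gamma\land\gamma$. This gives
$2^{(n+1)!-1}$ tree paths with distinct endpoints. \qed
\end{proof}

\subsection{Size of annotations}

\begin{proof}[of Theorem~\ref{thm.schemes}, item 1]
Apply Section~\ref{sec.det} to positions in place of formulas. A label is a
macrostate with a prefix-closed set of its addresses, each given a rank. We read
the ranked addresses as names. Admit a sequence if its macrostates form a run
and it satisfies Definition~\ref{def.success} in the following sense. A name
is reset when its address is green. It occurs in every sequent when it belongs
to every label and its address is stable in every transition.

The proof of Lemma~\ref{lem.persist} shows that, on each infinite path of an
accepted tree, some address is eventually stable and infinitely often green. So
the scheme is sound, by Theorem~\ref{thm.det}.

The product of a correct link graph with the automaton has $N\cdot w^{O(w)}$
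vertices, and all its infinite paths are accepting. Use it as the graph $G$ in
the proof of Theorem~\ref{thm.main}. For the first scheme allow only rank $0$,
label the node reached by an edge $e$ with its macrostate and $P_e$, and place
buds as in the proof of 4. For the second scheme label a node over a vertex $S$
with its macrostate and the ranked set $P_S$, and place buds as in the proof of
3. The ranks are bounded by the number of addresses in a macrostate. \qed
\end{proof}

For items 2 and 3 we show that a scheme with few labels can use each companion
for only a few kinds of cycles. A game then shows that this forces long branches.

Fix $K,D,N\ge1$, and use the positions $0,\dots,w$. A vector of $w+1$ priorities
denotes the letter that links each position to itself with the given priority.
Let $g=(g_{d,i})$ be an array of integers with $dK\le g_{d,i}<(d+1)K$, for
$1\le d\le D$ and $1\le i\le w$. Define
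\begin{align*}
z_{d,i}&=(2d-1;\ 2g_{d,1}+1,\dots,2g_{d,i-1}+1,\ 2g_{d,i},\
          2g_{d,i+1}-1,\dots,2g_{d,w}-1),\\
x_d&=(2d;\ 2g_{d,1}+1,\dots,2g_{d,w}+1).
\end{align*}
All priorities are below $2(D+1)K$. The list
$z_{1,1},\dots,z_{1,w},x_1,z_{2,1},\dots,x_D$ increases coordinatewise, and each
letter has exactly one even entry. Let $G_g$ have $N$ vertices and an edge with
each of these letters between any two vertices, including loops. It is correct,
because the least letter that recurs on a path provides a $\nu$-trail.

For a node $u$ of an unfolding of $G_g$, let $A(u)$ be the set of all $d$ such
that
\begin{itemize}
\item $u$ is the lowest node of a closed walk whose least letter is $x_d$, and
\item for each letter $y<x_d$, $u$ lies on a closed walk whose least letter is $y$.
\end{itemize}

\begin{lemma}\label{lem.fool}
Suppose that for every $g$ a sound scheme accepts an unfolding of $G_g$ that has
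a node $u$ with $|A(u)|>t$. Then the scheme has at least $2^{-D}K^{w(t+1)}$
labels.
\end{lemma}
\begin{proof}
Fix such a tree, an accepting labelling and a node for each $g$. Suppose that
the nodes $u,u'$ for $g,g'$ have the same label and that
$d\in A(u)\cap A(u')$. We claim that $g_{d,i}=g'_{d,i}$ for all $i$.

Otherwise, by symmetry, $g'_{d,i}<g_{d,i}$ for some $i$. Take a closed walk with
lowest node $u'$ whose least letter is the letter $x'_d$ of $g'$. Its nodes form
a tree with back edges rooted at $u'$. Attach a copy of this tree to $u$,
identifying $u'$ with $u$. The scheme accepts the result, since the path of each
bud spells the same sequence as before.

Now alternate for ever between this walk and a closed walk through $u$ with
least letter $z_{d,i}$. The least recurring priorities are given by the
coordinatewise minimum of $x'_d$ and $z_{d,i}$. This is $2d-1$ at position $0$,
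$2g'_{d,i}+1$ at position $i$, and odd elsewhere. So there is no $\nu$-trail,
contrary to soundness.

Thus the label of $u$ and the set $A(u)$ determine at least $t+1$ rows of $g$.
Each such pair serves at most $K^{w(D-t-1)}$ of the $K^{wD}$ arrays, and there
are at most $2^D$ possible sets. \qed
\end{proof}

The \emph{flag game} with parameters $(t,D,N)$ is played on $N$ vertices. In each
move Walker announces a \emph{level} in $\{1,\dots,D\}$ and goes to a vertex. His
opponent then places a finite sequence of \emph{flags} on this vertex. A flag is
a set of at most $t$ levels.

Let $A$ be a flag placed in an earlier move, and let $d$ be the least level
announced since then, including the current move. The flag $A$ is \emph{armed}
if $d\in A$ and $A$ contains every level less than $d$ that belongs to a later
flag. Walker may not go to a vertex that carries an armed flag. Note that the
level of his first move is irrelevant.

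\begin{lemma}\label{lem.sim}
Suppose that Walker can guarantee $h$ moves in the game $(t,D,N)$. Then an
unfolding of $G_g$ in which $|A(u)|\le t$ for all $u$ has height at least $h-1$.
\end{lemma}
\begin{proof}
Call a tree edge \emph{idle} if it lies on no closed walk on which its letter is
least. Call a node \emph{saturated} if it is not a bud and none of its outgoing
edges over loops of $G_g$ is idle. For each letter, a saturated node lies on a
closed walk with that least letter.

We build a branch from Walker's strategy. By symmetry his first move goes to the
root. For each later move, with level $d$ and vertex $v$, take the edge with
letter $x_d$ to $v$. After every move, follow idle edges over loops until a
saturated node is reached. The opponent's flags are the sets $A(u)$ for the
nodes $u$ reached during the move, in order. It suffices to show that no bud is
met in the first $h$ moves.

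Suppose that we meet a bud $l$, and let $u=c(l)$. An edge with the least letter
of $p(l)$ is not idle, so it belongs to a move of Walker. Its letter is $x_d$,
where $d$ is the least level announced since $u$ was reached. The source of this
edge is saturated. Inserting closed walks through that source into $p(l)$ shows
that $d\in A(u)$.

Let $u'$ be a later node on $p(l)$, and let $d'\in A(u')$ with $d'<d$. Insert
into $p(l)$ a closed walk with lowest node $u'$ and least letter $x_{d'}$. This
shows that $d'\in A(u)$. So the flag $A(u)$ was armed at the current move. Since
$u$ and $l$ lie over the same vertex, the move was illegal. \qed
\end{proof}

\begin{lemma}\label{lem.game}
For all $t$ and $c$ there is a $D$ such that, for all sufficiently large $N$,
Walker can guarantee $N^c$ moves in the game $(t,D,N)$.
\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$, no flag is ever armed. Let $t>0$. Walker can
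guarantee $N$ moves by never repeating a vertex. We show that if he can achieve
the exponent $a\ge1$ with $D_2$ levels, then he can achieve $a+1/(3(a+1))$ with
more levels. Iterating this step exceeds every $c$.

By induction he can achieve the exponent $2(a+1)$ against flags of size $t-1$,
using some number $D_1$ of levels. Call this the \emph{block strategy}, and the
strategy with exponent $a$ the \emph{inner strategy}. Use level $1$, followed by
$D_1$ \emph{block levels}, followed by $D_2$ \emph{inner levels}. Put
\[
M=\lceil N^{a/(a+1)}\rceil,\qquad B=\lceil N^{1/(2(a+1))}\rceil .
\]
For large $N$ the block strategy lasts at least $M$ moves on $B$ vertices.

Walker plays in phases. He keeps a \emph{pool} of vertices, initially all of
them. At the start of a phase, no vertex in the pool carries a flag containing
$1$. He takes $B$ disjoint \emph{blocks} of $M$ vertices out of the pool. Then he
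alternates between the following two activities, beginning with an excursion.
\begin{itemize}
\item An \emph{excursion} runs the inner strategy afresh on the pool. As soon as
the opponent places a flag containing $1$, the excursion is \emph{interrupted}
and the current vertex leaves the pool. If it lasts $(N/2)^a$ moves without
interruption, the phase ends.
\item A \emph{visit} asks the block strategy for its next move, consisting of a
block level and a block. It runs the inner strategy afresh on that block for
$M^a$ moves, announcing the block level in the first move. The phase ends after
$M$ visits.
\end{itemize}
The first move of a phase is announced with level $1$. The inner strategy is
shown the flags of its own run, restricted to the inner levels. The block
strategy starts afresh in each phase. It is shown the flags containing $1$ that
are placed during visits, restricted to the block levels. These restrictions have
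size at most $t-1$.

We check that no flag $A$ on the vertex to which Walker moves is armed.
\begin{enumerate}
\item Suppose $A$ is from an earlier phase. Then level $1$ has been announced
since it was placed, and $1\notin A$.
\item Suppose $A$ is from the current excursion or visit. If it were armed, its
restriction would be armed in the game of the inner strategy.
\item Suppose $A$ is from earlier in this phase and $1\notin A$. Only levels
greater than $1$ have been announced since. An interruption has occurred since,
so a later flag contains $1$. Hence $A$ is not armed.
\item Suppose $A$ is from earlier in this phase and $1\in A$. Then it lies in a
block, since vertices that cause interruptions leave the pool. The least level
announced since is the least block level announced since. If $A$ were armed, its
restriction would have been armed in the game of the block strategy at the
start of the current visit.
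\end{enumerate}

A phase removes at most $(B+1)M$ vertices from the pool, and the remaining ones
carry no flag containing $1$. So Walker can play $\lfloor N/(2(B+1)M)\rfloor$
phases while the pool keeps at least $N/2$ vertices. Each phase has at least
$\min((N/2)^a,M^{a+1})=(N/2)^a$ moves. In total this is at least a constant
times $N^{a+1/(2(a+1))}$, which exceeds $N^{a+1/(3(a+1))}$ for large $N$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm.schemes}, items 2 and 3]
For item 2 take $K=w$, $D=N=1$ and $t=0$. Walker can play for ever, so by
Lemma~\ref{lem.sim} every unfolding of $G_g$ has a node with
$A(u)\ne\varnothing$. By completeness, Lemma~\ref{lem.fool} applies and gives
$w^w/2$ labels.

For item 3 take $t=3c$, take $D$ from Lemma~\ref{lem.game} for the exponent
$c+1$, and let $K=\lfloor\sqrt w\rfloor$. For large $w$ all priorities are at
most $w$, and $2^{-D}K^{w(t+1)}>w^{cw}$. By Lemma~\ref{lem.fool} there is a $g$
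such that $|A(u)|\le t$ at every node of every accepted unfolding of $G_g$. By
Lemmas~\ref{lem.sim} and~\ref{lem.game}, for large $N$ each of these unfoldings
has height at least $N^{c+1}-1>N^c$. \qed
\end{proof}

\end{document}
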